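# A short proof that the operator, algebraic and path-integral forms of causal set QFT agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hawkins, Rejzner and Zalel proved that Fock-space operators, star products and a double path integral give the same correlators and transition amplitudes for an interacting scalar field on a finite causal set. We give a short, self-contained proof of this equivalence under the same hypotheses. The main simplification is to send functionals to Fock *vectors*, by substituting commuting creation operators for the variables. One commutator then replaces the theory of quantisation maps. The path-integral theorem is the Taylor expansion of a one-line identity, and the interaction is handled by one telescoping product.

## 1. Previous results and what is new

The operator theory of the free scalar field on a causal set is due to Johnston [1] and Sorkin. Sorkin [2] derived its double path integral and proposed an interacting version. The agreement of the interacting operator and path-integral theories was established by Albertini [3], Jubb [4], and Albertini, Dowker, Nasiri and Zalel [5]. Zalel [6] derived a reduction formula for particle states. The algebraic theory was formulated by Dable-Heath, Fewster, Rejzner and Woods [7].

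The main result of Hawkins, Rejzner and Zalel [8] is that all three formulations agree. It consists of an operator–algebra dictionary (their Propositions 3.1–3.7) and a path-integral theorem with its consequences (their Theorem 5.1 and Corollaries 5.2–5.4). To my knowledge, theirs is the only previous proof of the full equivalence.

That proof uses three quantisation maps and an auxiliary star product. It proves an intertwining relation for the auxiliary product by induction and transports it to the Wick product. It then identifies normal ordering through star exponentials and the Baker–Campbell–Hausdorff formula. Several causal factorisation properties are imported from [5]. Two of the identities also receive a second proof by Feynman diagrams.

**What is new here is the proof.** We obtain all eleven statements without quantisation maps, the auxiliary star product, normal ordering, the Baker–Campbell–Hausdorff formula, Wick's theorem or diagrams. No result of [1]–[8] is assumed. The only analysis is the Fourier transform of tempered distributions and one use of dominated convergence. Section 4 compares the proofs step by step.

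The individual devices are classical. Testing ordering identities on exponentials is the generating-function method; see [9], and [2] for causal sets. The substitution in §3.2 is the Bargmann picture of Fock space [10]. Bordemann and Waldmann [11] identified that picture as the GNS representation of the Wick product. Telescoping evolution operators is the usual interaction-picture manipulation, also used in [5, 8]. The commutator argument in §3.4 follows the idea of LSZ reduction [12].

## 2. Definitions and statement

We use the definitions of [8], with lighter notation.

Let $(\mathcal C,\prec)$ be a finite partially ordered set. Choose a natural labelling $\mathcal C=\{1,\dots,N\}$, so that $x\prec y$ implies $x<y$. Fix $\hbar>0$ and a positive semidefinite Hermitian matrix $W$ such that $W_{xy}$ is real when $x,y$ are unrelated. Put $\Delta^F_{xy}=W_{xy}$ if $x\succ y$, and $\Delta^F_{xy}=W_{yx}$ otherwise. Then $\Delta^F$ is symmetric, and

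$$
\Delta^F_{xy}=W_{xy}\quad(x\ge y),\qquad \overline{\Delta^F_{xy}}=W_{xy}\quad(x\le y). \tag{1}
$$

The letters $F,G,K$ denote complex polynomials in the real variables $\phi_1,\dots,\phi_N$, and $\partial_x=\partial/\partial\phi_x$. The interaction is a real polynomial $V=\sum_xV_x(\phi_x)$, and $\mathscr S=e^{-igV/\hbar}$. As in [8], expressions involving $g$ are formal power series in this real parameter. All linear and bilinear operations extend to them coefficientwise.

**Operators.** Write $W_{xy}=\sum_\lambda\lambda\,w^\lambda_x\overline{w^\lambda_y}$ with orthonormal modes $w^\lambda$ of positive eigenvalue. The symbol $\lambda$ denotes both a mode and its eigenvalue. On the finite-particle Fock space, let $[a_\lambda,a_\mu^\dagger]=\delta_{\lambda\mu}$ and $a_\lambda|0\rangle=0$. Set

$$
A_x=\sum_\lambda\sqrt{\hbar\lambda}\,w_x^\lambda a_\lambda,\qquad B_x=A_x^\dagger,\qquad \hat\phi_x=A_x+B_x .
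$$

Thus $[A_x,B_y]=\hbar W_{xy}$. We abbreviate $\langle0|X|0\rangle$ to $\langle X\rangle$.

The causally ordered operator $C[F]$ is obtained by replacing $\phi_x$ with $\hat\phi_x$ in each monomial of $F$, with labels decreasing from left to right. For $\overline C[F]$ the labels increase. Neither depends on the natural labelling: unrelated fields commute, and any two natural labellings are connected by swaps of adjacent unrelated points. Put

$$
\hat S=C[\mathscr S],\qquad U_x=C\Big[\exp\Big(-\tfrac{ig}{\hbar}\sum_{y\prec x}V_y\Big)\Big],\qquad \hat\phi^H_x=U_x^\dagger\hat\phi_xU_x .
$$

Define $C^H[F]$ and $\overline C^H[F]$ in the same way from the Heisenberg fields $\hat\phi^H_x$. Their independence of the labelling is proved in §3.3.

With $b_\lambda=a_\lambda/\sqrt\lambda$, the particle states are

$$
|\mu_1\dots\mu_l\rangle_{\rm in}=b^\dagger_{\mu_1}\cdots b^\dagger_{\mu_l}|0\rangle,\qquad {}_{\rm out}\langle\lambda_1\dots\lambda_k|=\langle0|b_{\lambda_1}\cdots b_{\lambda_k}\hat S .
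$$

**Star products.** The Wick product and the time-ordering operator are

$$
(F\star G)(\phi)=e^{\hbar\,\partial_\phi\cdot W\partial_{\phi'}}F(\phi)G(\phi')\big|_{\phi'=\phi},\qquad \mathcal T=e^{\frac\hbar2\,\partial\cdot\Delta^F\partial}.
$$

Replacing $W$ by $\Delta^F$ in the first formula defines the product $\cdot_{\mathcal T}$. Replacing $\Delta^F$ by $\overline{\Delta^F}$ in the second defines $\overline{\mathcal T}$. The Møller operator is

$$
R(F)=(\mathcal T\mathscr S)^{\star-1}\star(\mathcal T\mathscr S\cdot_{\mathcal T}F).
$$

**The double path integral.** Write $u=(\phi^-,\phi^+)\in\mathbb R^{2N}$ and $F^\pm=F(\phi^\pm)$. Our Fourier convention is $\widetilde f(\xi)=\int e^{i\xi\cdot u}f(u)\,du$, with $\xi=(q,p)$. The decoherence functional $D_0$ is the tempered distribution with Fourier transform

$$
\chi_0(q,p)=\exp\Big(-\tfrac\hbar2\,q\cdot\overline{\Delta^F}q-\hbar\,q\cdot Wp-\tfrac\hbar2\,p\cdot\Delta^Fp\Big).
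$$

It exists because $\operatorname{Re}\Delta^F=\operatorname{Re}W\ge0$, so that $|\chi_0|\le1$. Integrals of distributions are defined by a cutoff:

$$
\int D:=\lim_{\varepsilon\downarrow0}\,\langle D,\rho(\varepsilon\,\cdot)\rangle,\qquad \rho\text{ Schwartz},\quad\rho(0)=1 .
$$

**Matchings.** Given outgoing modes $\lambda_1,\dots,\lambda_k$ and incoming modes $\mu_1,\dots,\mu_l$, let $M$ range over the partial matchings between $\{1,\dots,k\}$ and $\{1,\dots,l\}$. Put $d_M=k+l-2|M|$ and

$$
c_M=\prod_{(j,t)\in M}\frac{\delta_{\lambda_j\mu_t}}{\sqrt{\lambda_j\mu_t}},\qquad
\mathcal D_M=\prod_{j\text{ unmatched}}\big(\overline{w^{\lambda_j}}\cdot\partial\big)\prod_{t\text{ unmatched}}\big(w^{\mu_t}\cdot\partial\big).
$$

We write $\mathcal D_M^+$ for this operator acting on $\phi^+$.

> **Theorem.** The integrals below exist and do not depend on $\rho$, and the following identities hold for all polynomials $F,G,F_1,\dots,F_n$.
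>
> **(a) Free correlators.** For all $x_1,\dots,x_n\in\mathcal C$,
> $$\langle\hat\phi_{x_1}\cdots\hat\phi_{x_n}\rangle=(\phi_{x_1}\star\cdots\star\phi_{x_n})(0).$$
> Moreover,
> $$\langle\overline C[G]\,C[F]\rangle=(\overline{\mathcal T}G\star\mathcal TF)(0)=\int D_0\,G^-F^+ .$$
>
> **(b) In-in correlators.**
> $$\langle\overline C^H[G]\,C^H[F]\rangle=\big(\overline{\mathcal T}(\mathscr S^{-1}G)\star\mathcal T(\mathscr SF)\big)(0)=\int D_0\,(\mathscr S^{-1}G)^-(\mathscr SF)^+ .$$
>
> **(c) Møller operators.**
> $$\langle C^H[F_1]\cdots C^H[F_n]\rangle=\big(R(\mathcal TF_1)\star\cdots\star R(\mathcal TF_n)\big)(0),$$
> $$R(\mathcal TF)(0)=\int D_0\,(\mathscr S^{-1})^-(\mathscr SF)^+ .$$
>
> **(d) In-out amplitudes.** For all $k,l\ge0$,
> $$\begin{aligned}{}_{\rm out}\langle\lambda_1\dots\lambda_k|\,C^H[F]\,|\mu_1\dots\mu_l\rangle_{\rm in}&=\sum_Mc_M\hbar^{d_M/2}\,\big(\mathcal T\mathcal D_M(\mathscr SF)\big)(0)\\&=\sum_Mc_M\hbar^{d_M/2}(-1)^{d_M}\int(\mathcal D_M^+D_0)\,(\mathscr SF)^+ .\end{aligned}$$

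In the numbering of [8]:

- Part (a) is Propositions 3.1 and 3.2 and Theorem 5.1.
- Part (b) is Proposition 3.4 and Corollary 5.3.
- Part (c) contains Proposition 3.3 (take $F_j=\phi_{x_j}$), Proposition 3.5 (take $n=1$) and Corollary 5.2.
- Part (d) is Proposition 3.7 and Corollary 5.4. The case $k=l=0$ is Proposition 3.6.

## 3. Proof

### 3.1 The integral equals the star product

Let $\mathcal G$ be the space of distributions whose Fourier transform is a polynomial times $\chi_0$. Under Fourier transformation, $u_a$ becomes $-i\partial_{\xi_a}$ and $\partial_{u_a}$ becomes $-i\xi_a$. So $\mathcal G$ is stable under differentiation and multiplication by polynomials. It therefore contains every integrand in the theorem, order by order in $g$.

Write $\rho=\widetilde r$, so that $r$ is Schwartz and $\int r=1$. For $D\in\mathcal G$, the function $\widetilde D$ is continuous and polynomially bounded. Dominated convergence gives

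$$
\int D=\lim_{\varepsilon\downarrow0}\int r(\xi)\,\widetilde D(\varepsilon\xi)\,d\xi=\widetilde D(0). \tag{2}
$$

This proves existence and independence of $\rho$.

Now regard $e_p=e^{ip\cdot\phi}$ as a formal series in $p$. It generates all polynomials, since $F=F(-i\partial_p)e_p|_{p=0}$. As $\partial_xe_p=ip_xe_p$, the definitions give

$$
e_q\star e_p=e^{-\hbar\,q\cdot Wp}\,e_{q+p},\qquad \mathcal Te_p=e^{-\frac\hbar2\,p\cdot\Delta^Fp}\,e_p, \tag{3}
$$

and likewise for $\cdot_{\mathcal T}$ and $\overline{\mathcal T}$. Hence

$$
(\overline{\mathcal T}e_q\star\mathcal Te_p)(0)=\chi_0(q,p).
$$

Apply $G(-i\partial_q)F(-i\partial_p)$ at $q=p=0$, and use (2) on the right:

$$
(\overline{\mathcal T}G\star\mathcal TF)(0)=\int D_0\,G^-F^+. \tag{4}
$$

This is Theorem 5.1 of [8].

Comparing coefficients in (3) also verifies two standard rules used below. First, $\star$ is associative, since both bracketings of $e_{p_1}\star e_{p_2}\star e_{p_3}$ equal $\exp(-\hbar\sum_{a<b}p_a\cdot Wp_b)\,e_{p_1+p_2+p_3}$. Second,

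$$
\mathcal T(FG)=\mathcal TF\cdot_{\mathcal T}\mathcal TG, \tag{5}
$$

since for $F=e_q$ and $G=e_p$ both sides equal $e^{-\frac\hbar2(q+p)\cdot\Delta^F(q+p)}e_{q+p}$.

### 3.2 The star product equals the operator product

The creation operators $B_x$ commute, so they can be substituted into a polynomial without choosing an order. Define the Fock vector

$$
\iota(K)=K(B_1,\dots,B_N)\,|0\rangle .
$$

Since $[A_x,B_y]=\hbar W_{xy}$ and $A_x|0\rangle=0$, the Leibniz rule gives

$$
\hat\phi_x\,\iota(K)=\iota\Big(\phi_xK+\hbar\sum_yW_{xy}\partial_yK\Big)=\iota(\phi_x\star K). \tag{6}
$$

For an operator $X$, write $X\sim F$ if $X\iota(K)=\iota(F\star K)$ for all $K$. Thus $1\sim1$, and (6) says that $\hat\phi_x\sim\phi_x$. The relation is linear, and

$$
X\sim F,\quad Y\sim G\qquad\Longrightarrow\qquad XY\sim F\star G\quad\text{and}\quad\langle X\rangle=F(0). \tag{7}
$$

The first conclusion is associativity of $\star$. For the second, take $K=1$ and use $\langle0|B_x=0$.

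We claim that

$$
C[F]\sim\mathcal TF,\qquad \overline C[F]\sim\overline{\mathcal T}F. \tag{8}
$$

Indeed, (5) gives

$$
\mathcal T(\phi_xF)=\Big(\phi_x+\hbar\sum_y\Delta^F_{xy}\partial_y\Big)\mathcal TF .
$$

Suppose $F$ involves only variables $\phi_y$ with $y\le x$. Then so does $\mathcal TF$, and (1) allows us to replace $\Delta^F_{xy}$ by $W_{xy}$. Thus $\mathcal T(\phi_xF)=\phi_x\star\mathcal TF$, while $C[\phi_xF]=\hat\phi_xC[F]$ by definition. Building each monomial one factor at a time proves the first relation in (8). The second follows in the same way from the complex conjugate formula, with $y\ge x$.

Equations (4) and (6)–(8) prove **(a)**.

### 3.3 The interaction telescopes

We show that

$$
C^H[F]=\hat S^{-1}C[\mathscr SF]. \tag{9}
$$

Take any natural labelling. Put $s_x=e^{-igV_x(\hat\phi_x)/\hbar}$, which is unitary as a formal series because $V_x$ is real. Define

$$
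P_0=1,\qquad P_x=s_x\cdots s_1,\qquad \psi_x=P_{x-1}^{-1}\hat\phi_xP_{x-1}.
$$

Then $P_N=\hat S$, and $\psi_x^m=P_x^{-1}(s_x\hat\phi_x^m)P_{x-1}$ for every $m\ge0$. When these are multiplied in decreasing order of $x$, the intermediate $P_x$ cancel:

$$
\psi_N^{m_N}\cdots\psi_1^{m_1}=\hat S^{-1}(s_N\hat\phi_N^{m_N})\cdots(s_1\hat\phi_1^{m_1})=\hat S^{-1}C\Big[\mathscr S\prod_x\phi_x^{m_x}\Big]. \tag{10}
$$

The right side does not depend on the natural labelling. In particular, the operator $\psi_x=\hat S^{-1}C[\mathscr S\phi_x]$ attached to a point $x$ does not. Compute it in a natural labelling that lists the past of $x$ first and $x$ immediately afterwards. There $P_{x-1}=U_x$, so $\psi_x=\hat\phi^H_x$.

Thus (10) proves (9) for every natural labelling, and $C^H$ is independent of the labelling. Two unrelated points can be labelled in either order, so their Heisenberg fields commute.

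Taking adjoints in (9), with $F=\overline G$, gives $\overline C^H[G]=\overline C[\mathscr S^{-1}G]\,\hat S$. Therefore

$$
\overline C^H[G]\,C^H[F]=\overline C[\mathscr S^{-1}G]\,C[\mathscr SF],
$$

and **(b)** follows from (a).

By (8), $\hat S\sim\mathcal T\mathscr S$. Both are $1+O(g)$, so their inverses are geometric series, and (7) gives $\hat S^{-1}\sim(\mathcal T\mathscr S)^{\star-1}$. Now (9), (8) and (5) yield

$$
C^H[F]\sim(\mathcal T\mathscr S)^{\star-1}\star\mathcal T(\mathscr SF)=R(\mathcal TF). \tag{11}
$$

With (7), this proves the first identity of **(c)**. The second follows by comparing the case $n=1$ with (b) for $G=1$.

### 3.4 Particle states

Put $K=\mathscr SF$. By (9), the amplitude in (d) is

$$
\big\langle b_{\lambda_1}\cdots b_{\lambda_k}\,C[K]\,b^\dagger_{\mu_1}\cdots b^\dagger_{\mu_l}\big\rangle .
$$

We have $[b_\lambda,\hat\phi_x]=\sqrt\hbar\,\overline{w^\lambda_x}$ and $[\hat\phi_x,b^\dagger_\mu]=\sqrt\hbar\,w^\mu_x$. Deleting a factor from an ordered monomial leaves it ordered. The Leibniz rule therefore gives, for every $G$,

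$$
[b_\lambda,C[G]]=\sqrt\hbar\,C\big[\overline{w^\lambda}\cdot\partial G\big],\qquad [C[G],b_\mu^\dagger]=\sqrt\hbar\,C\big[w^\mu\cdot\partial G\big].
$$

Commute the $b_{\lambda_j}$ to the right, one at a time, until they annihilate the vacuum. In a surviving term, each $b_{\lambda_j}$ either differentiates the polynomial or removes one remaining $b^\dagger_{\mu_t}$, contributing $[b_{\lambda_j},b^\dagger_{\mu_t}]=\delta_{\lambda_j\mu_t}/\sqrt{\lambda_j\mu_t}$. These sequences of choices correspond bijectively to the partial matchings $M$.

Next commute the unmatched $b^\dagger_{\mu_t}$ to the left. Each must differentiate the polynomial, because $\langle0|b^\dagger_{\mu_t}=0$. The amplitude is therefore

$$
\sum_Mc_M\hbar^{d_M/2}\,\big\langle C[\mathcal D_MK]\big\rangle .
$$

By (a) with $G=1$,

$$
\big\langle C[\mathcal D_MK]\big\rangle=(\mathcal T\mathcal D_MK)(0)=\int D_0\,\mathcal D_M^+K^+ .
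$$

Finally, (2) gives $\int\partial_{u_a}D=(-i\xi_a\widetilde D)(0)=0$ for all $D\in\mathcal G$. So we may integrate by parts $d_M$ times, and the last integral equals $(-1)^{d_M}\int(\mathcal D_M^+D_0)K^+$. This proves **(d)** and completes the proof. ∎

## 4. Comparison with the earlier proof

| Task | Proof in [8] | Proof here |
|---|---|---|
| Operators and star products | Three quantisation maps, the auxiliary product $\star_{\mathcal T}$, and Lemmas 3.10, 3.12, 3.13, 3.14, using star exponentials and Baker–Campbell–Hausdorff | The substitution identity (6) and its consequences (7), (8) |
| Heisenberg fields | Lemma 2.1, which takes label independence, spacelike commutativity and a product formula from [5] | All obtained from (10) |
| Møller operators | A separate unitarity identity in the star algebra, proved by causal and anti-causal factorisation | The relation $\sim$ respects inverses |
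| Path-integral theorem | Gaussian moments are converted to a heat operator in $2N$ variables, which is split into blocks | Taylor coefficients of $(\overline{\mathcal T}e_q\star\mathcal Te_p)(0)=\chi_0(q,p)$ |
| Particle states | States are converted to normal-ordered functionals, and a triple star product is expanded | Direct commutation of ladder operators |
| Integration by parts | A further limiting argument for derivatives of the cutoff | Immediate from (2) |

The proof of Theorem 5.1 in [8] is already brief, and the saving on that identity alone is small. Most of the saving is in the first three rows, which connect it to the operator theory. We do not need, and do not reprove, the diagrammatic expansions of [8, §4].

**Recovering the quantisation map.** Although the proof never uses the map $\mathcal Q_H(F)=C[\mathcal T^{-1}F]$ of [8], its properties follow quickly. The map $\iota$ is onto the finite-particle space, because $\sum_xw^\mu_xB_x=\sqrt{\hbar\mu}\,a_\mu^\dagger$. So at most one operator is related to a given $F$, and by (8) that operator is $\mathcal Q_H(F)$. Equations (7) and (11) then give

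$$
\mathcal Q_H(F)\mathcal Q_H(G)=\mathcal Q_H(F\star G),\qquad \langle\mathcal Q_H(F)\rangle=F(0),\qquad C^H[F]=\mathcal Q_H\big(R(\mathcal TF)\big).
$$

In multi-index notation, Taylor's formula and the definition of $\star$ read

$$
{:}F(\hat\phi){:}=\sum_\alpha\frac{(\partial^\alpha F)(B)}{\alpha!}A^\alpha,\qquad F\star K=\sum_\alpha\frac{\partial^\alpha F}{\alpha!}\,(\hbar W\partial)^\alpha K .
$$

Since $A_x\iota(K)=\iota(\hbar(W\partial)_xK)$, these show that ${:}F(\hat\phi){:}\sim F$. Hence $\mathcal Q_H$ is normal ordering.

## References

1. S. Johnston, *Feynman propagator for a free scalar field on a causal set*, arXiv:0909.0944.
2. R. D. Sorkin, *Scalar field theory on a causal set in histories form*, arXiv:1107.0698.
3. E. Albertini, MSc dissertation, Imperial College London (2021), as cited in [5, 8].
4. I. Jubb, *Interacting scalar field theory on causal sets*, arXiv:2306.12484.
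5. E. Albertini, F. Dowker, A. Nasiri and S. Zalel, *In-in correlators and scattering amplitudes on a causal set*, arXiv:2402.08555.
6. S. Zalel, *The causal set reduction formula*, arXiv:2607.04980.
7. E. Dable-Heath, C. J. Fewster, K. Rejzner and N. Woods, *Algebraic classical and quantum field theory on causal sets*, arXiv:1908.01973.
8. E. Hawkins, K. Rejzner and S. Zalel, *Causal set QFT from deformation quantisation*, arXiv:2611.38386.
9. F. A. Berezin, *The Method of Second Quantization*, Academic Press (1966).
10. V. Bargmann, *On a Hilbert space of analytic functions and an associated integral transform, Part I*, Comm. Pure Appl. Math. **14** (1961), 187–214.
11. M. Bordemann and S. Waldmann, *Formal GNS construction and states in deformation quantization*, arXiv:q-alg/9607019, §6.
12. H. Lehmann, K. Symanzik and W. Zimmermann, *Zur Formulierung quantisierter Feldtheorien*, Nuovo Cimento **1** (1955), 205–225.
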